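\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\h{\mathcal{H}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\R{\mathcal{R}}
\def\Z{\mathcal{Z}}
\def\ii{\mathbf{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An optimal hypergraph Heilmann--Lieb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan, Wang and Fan proved that the maximum modulus $\lambda(\h)$ of the zeros of the matching polynomial of a connected $k$-graph $\h$ is itself a zero, and bounded it in terms of the maximum degree. We determine where the other zeros can lie. For every $k\geq3$ we give an explicit region $\Theta_k$ such that all the zeros belong to $\lambda(\h)\Theta_k$, and we show that no smaller closed set has this property, even for $k$-trees. The region $\Theta_k$ lies in a regular $k$-gon, and $\Theta_3$ is bounded by six parabolic arcs. For maximum degree at most $\Delta$, we obtain a region that is sharp in $2k$ directions, and we show for all $k\geq3$ and $\Delta\geq2$ that the hypocycloid predicted by regular $k$-trees does not enclose all the zeros. Letting $k\to\infty$, we also determine the closure of the set of zeros of the independence polynomials of all graphs, each polynomial being scaled by its zero of least modulus.
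\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The theorem of Heilmann and Lieb~\cite{HL} makes two assertions about the matching polynomial of a graph of maximum degree $\Delta\geq2$: its zeros are real, and their moduli are less than $2\sqrt{\Delta-1}$. This paper concerns the hypergraph form of the first assertion.

Let $\h$ be a $k$-uniform hypergraph, or {\it $k$-graph}, and let $p(\h,r)$ count the sets of $r$ pairwise disjoint edges of $\h$. Following Su, Kang, Li and Shan~\cite{Su}, the {\it matching polynomial} of $\h$ is
$$\mu(\h,x)=\sum_{r\geq0}(-1)^rp(\h,r)x^{|V(\h)|-kr}.$$
We write $\lambda(\h)$ for the largest modulus of a zero of $\mu(\h,x)$, and we put
$$b=k-1,\qquad \eta=e^{\pi\ii/k},\qquad \omega=\eta^2,\qquad \Lambda_{k,\Delta}=\frac{k}{k-1}\big((k-1)(\Delta-1)\big)^{1/k}.$$

\begin{theorem}[Wan--Wang--Fan~\cite{WWF}]\label{thmWWF}
If $\h$ is a connected $k$-graph of maximum degree $\Delta\geq2$, then $\mu(\h,x)$ has cyclic index $k$, the number $\lambda(\h)$ is a simple zero of $\mu(\h,x)$, and $\Delta^{1/k}\leq\lambda(\h)<\Lambda_{k,\Delta}$.
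\end{theorem}

Here the cyclic index is the largest $\ell$ for which the zeros are invariant under rotation by $2\pi/\ell$. Theorem~\ref{thmWWF} places the zeros in a disc, so for $k=2$ it does not recover their reality. The subsequent papers~\cite{WW1,WW2} treat extremal problems for $\lambda(\h)$.

More is known about the complex zeros of the {\it independence polynomial} $I(G,z)=\sum_S z^{|S|}$, where $S$ runs over the independent sets of a graph $G$. It is related to $\mu$ through the line graph $L(\h)$:
\begin{equation}\label{eqline}
\mu(\h,x)=x^{|V(\h)|}I\big(L(\h),-x^{-k}\big).
\end{equation}
For graphs of bounded degree, the largest zero-free disc was found by Shearer~\cite{Shearer} and Scott and Sokal~\cite{SS}. Peters and Regts~\cite{PR} proved zero-freeness near the positive axis up to the uniqueness threshold, and Bencs, Csikv\'ari, Srivastava and Vondr\'ak~\cite{BCSV} gave further zero-free regions. Bencs, Buys and Peters~\cite{BBP} found an explicit piece of the boundary of the maximal zero-free region in the limit of large degree. Recently, Chen, Shao and Shi~\cite{CSS} obtained zero-freeness in terms of a connective constant. None of these results gives the whole boundary of the set of zeros.

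We show that the whole boundary can be found when the zeros are measured against $\lambda(\h)$. The problem is then an analogue of the one solved by Karpelevi\v c~\cite{Karp} for nonnegative matrices, and its answer is the following region.

\begin{definition}\label{defregion}
Let $k\geq3$. For $0<\theta\leq\pi/k$, let $\sigma\in(0,\pi/k]$ be the solution of
\begin{equation}\label{eqsigma}
b^2\sin^2\sigma-\sin^2b\sigma=(b^2-1)\sin^2\theta,
\end{equation}
and let $s>0$ be the solution of
\begin{equation}\label{eqs}
s\sin(b\sigma+\theta)+s^{b}\sin(\sigma+\theta)=s^{-1}\sin(b\sigma-\theta)+s^{-b}\sin(\sigma-\theta).
\end{equation}
Let $D$ be the common value of the two sides of~\eqref{eqs}. Put $\varrho_k(\theta)=\sin((k-2)\sigma)/D$ and $\varrho_k(0)=(k-2)/k$, and define
$$\Theta_k=\big\{r\,\eta\,\omega^je^{\ii\theta}:\ j\in\mathbb{Z},\ |\theta|\leq\pi/k,\ 0\leq r\leq\varrho_k(|\theta|)\big\}.$$
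\end{definition}

By Lemma~\ref{lemcurve}, both solutions are unique, and $\Theta_k$ is a compact subset of the unit disc containing the $k$-th roots of unity. It is star-shaped about $0$. For $k=3$ we have
$$\varrho_3(\theta)=\frac1{2+2\cos(\theta+\pi/3)},$$
so the boundary of $\Theta_3$ consists of six arcs of parabolas with focus $0$ (Remark~\ref{remthree}). Our main result is as follows.

\begin{theorem}\label{thmmain}
Let $k\geq3$.
\begin{enumerate}
\item For every $k$-graph $\h$, all the zeros of $\mu(\h,x)$ lie in $\lambda(\h)\Theta_k$.
\item The numbers $\zeta/\lambda(\T)$, where $\T$ is a $k$-tree with at least one edge and $\mu(\T,\zeta)=0$, are dense in $\Theta_k$.
\end{enumerate}
\end{theorem}

The method also yields a weaker statement of a simpler form.

\begin{corollary}\label{corpolygon}
Let $k\geq3$ and let $\h$ be a $k$-graph with at least one edge. The convex hull of the zeros of $\mu(\h,x)$ is the regular $k$-gon with vertices $\lambda(\h)\omega^j$, $0\leq j<k$.
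\end{corollary}

For $k=2$ the polygon is a real segment, and this statement is the real-rootedness theorem of Heilmann and Lieb. The same polygon occurs in the inequality of Kellogg and Stephens~\cite{KS} for nonnegative matrices whose digraph has no cycle longer than $k$. Their inequality gives another route to Corollary~\ref{corpolygon}: one replaces each edge of the $k$-walk-tree of~\cite{Lee,WWF} by a directed $k$-cycle.

We next bound the degree. Let $\Z_{k,\Delta}$ be the closure of the set of zeros of the matching polynomials of all $k$-graphs of maximum degree at most $\Delta$. The computation of Peters and Regts~\cite{PR} for regular trees suggests that $\Z_{k,\Delta}$ might be bounded by the hypocycloid
$$\Gamma_{k,\Delta}=\big\{\Lambda_{k,\Delta}\,(bw+w^{-b})/k:\ |w|=1\big\},$$
which is the Heilmann--Lieb interval when $k=2$. This fails in every other case.

\begin{theorem}\label{thmdegree}
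Let $k\geq3$ and $\Delta\geq2$.
\begin{enumerate}
\item We have $\Z_{k,\Delta}\subseteq\Lambda_{k,\Delta}\Theta_k$. The $2k$ boundary points $\Lambda_{k,\Delta}\omega^j$ and $\frac{k-2}{k}\Lambda_{k,\Delta}\eta\omega^j$ of this region belong to $\Z_{k,\Delta}$.
\item Some $k$-tree of maximum degree at most $\Delta$ has a matching polynomial with a zero strictly outside $\Gamma_{k,\Delta}$.
\end{enumerate}
\end{theorem}

Under~\eqref{eqline}, the points $\frac{k-2}{k}\Lambda_{k,\Delta}\eta\omega^j$ correspond to the uniqueness threshold for hypergraph matchings studied by Song, Yin and Zhao~\cite{SYZ}. For $\Delta=2$, part~(2) says that some graph of maximum degree at most $k$ has a zero of $I(G,z)$ inside the cardioid of Peters and Regts. Buys~\cite{Buys} proved this for $3\leq k\leq9$. Bencs, Buys and Peters~\cite{BBP} proved it for large $k$ and expected it to hold for all $k\geq3$.

Finally, we let $k$ tend to infinity. For $0<\phi<\pi$, define $c\in(\phi,\pi)$ and real numbers $a$, $u$ by
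$$c^2-\sin^2c=\phi^2,\qquad \sinh a=\frac{\phi}{\sin c},\qquad u+\sinh u=a-\phi\cot c.$$
Put $E(\phi)=\exp(c\cot c+\cosh u)$, $E(0)=e^2$ and $E(\pi)=1$. For a graph $G$ with at least one vertex, let $\beta(G)$ be the least modulus of a zero of $I(G,z)$.

\begin{theorem}\label{thmind}
The closure of the set $\{z/\beta(G): G\text{ is a graph},\ I(G,z)=0\}$ is
$$\{re^{\ii\phi}:\ |\phi|\leq\pi,\ r\geq E(|\phi|)\}.$$
In particular, there is an open set $U\supseteq[0,e^2)$ such that $I(G,\beta(G)z)\neq0$ for every graph $G$ and every $z\in U$, and the constant $e^2$ is best possible.
\end{theorem}

Section~\ref{sec2} collects the preliminaries. In Section~\ref{sec3} we construct a cone that is preserved by the recurrence for the matching polynomial. Section~\ref{sec4} contains the proofs of the results above, and Section~\ref{sec5} discusses what remains open.

\section{Preliminaries}\label{sec2}

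\subsection{Notation}
Throughout, $k\geq3$ and $\arg$ takes values in $(-\pi,\pi]$. A {\it $k$-tree} is a connected acyclic $k$-graph, possibly a single vertex. For $W\subseteq V(\h)$, we obtain $\h-W$ by deleting $W$ and all edges that meet it. Thus $\h-e$ deletes all the vertices of an edge $e$.

It is convenient to rotate the plane by setting
$$M(\h,z)=\eta^{-|V(\h)|}\mu(\h,\eta z)=\sum_{r\geq0}p(\h,r)z^{|V(\h)|-kr}.$$
Both $\mu$ and $M$ are multiplicative over disjoint unions. Sorting the matchings by the edge that covers a vertex $v$ gives
\begin{equation}\label{eqrec}
\begin{aligned}
\mu(\h,x)&=x\mu(\h-v,x)-\sum_{e\ni v}\mu(\h-e,x),\\
M(\h,z)&=zM(\h-v,z)+\sum_{e\ni v}M(\h-e,z).
\end{aligned}
\end{equation}
The zeros of $\mu(\h,x)$ are invariant under conjugation and under multiplication by $\omega$, and so is $\Theta_k$. Applying Theorem~\ref{thmWWF} to the components, we see that $\lambda(\h)$ is a zero of $\mu(\h,x)$ for every nonempty $k$-graph; components with at most one edge are checked directly.

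The next fact is known~\cite{SS,WWF}, and we include its short proof.

\begin{lemma}\label{lempos}
If $t>\lambda(\h)$, then $\mu(\h-W,t)>0$ for all $W\subseteq V(\h)$.
\end{lemma}

\begin{proof}
Let $t_0\geq0$ be the largest real number at which one of the monic polynomials $\mu(\h-W,x)$ vanishes, say for $W=W_0$. All these polynomials are nonnegative at $t_0$ and positive beyond it. Repeated use of~\eqref{eqrec} gives $0\leq\mu(\h,t_0)\leq t_0^{|W_0|}\mu(\h-W_0,t_0)=0$. Hence $t_0\leq\lambda(\h)$.
\end{proof}

We use Montel's theorem that a family of holomorphic functions omitting two fixed finite values is normal. We also need the following classical result; see~\cite[\S4 and \S10]{Milnor}.

\begin{lemma}[Fatou]\label{lemFatou}
Let $f$ be a rational map of degree at least $2$ with a fixed point $p\in\C$ such that $f'(p)$ is a root of unity. Then the iterates of $f$ are not normal on any neighborhood of $p$, and the orbit of some critical point of $f$ converges to $p$ without reaching it.
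\end{lemma}

\subsection{The boundary curve}

\begin{lemma}\label{lemcurve}
The function $\varrho_k$ is well defined, positive and continuous on $[0,\pi/k]$, and $\varrho_k(\pi/k)=1$. Moreover, let $0<\theta<\pi/k$ and put
$$x_0=\varrho_k(\theta)e^{\ii\theta},\qquad y=se^{\ii\sigma}.$$
Then $\theta<\sigma<\pi/k$ and $|x_0|\leq1$, and there are $\tau_1,\tau_2>0$ such that
\begin{equation}\label{eqcycle}
(1+\tau_1)x_0=y^{-1}-\tau_1y^{-b},\qquad (1+\tau_2)x_0=y-\tau_2y^{b},\qquad b^2\tau_1\tau_2=1.
\end{equation}
\end{lemma}

\begin{proof}
The left side of~\eqref{eqsigma} has derivative $b(b\sin2\sigma-\sin2b\sigma)>0$ on $(0,\pi/k]$. It vanishes at $0$ and equals $(b^2-1)\sin^2(\pi/k)$ at $\pi/k$. So $\sigma$ is a continuous increasing function of $\theta$. If $\theta<\pi/k$, then $\sigma<\pi/k$ and $\sin b\sigma>\sin\sigma$, so~\eqref{eqsigma} gives $\theta<\sigma$.

The four coefficients in~\eqref{eqs} are nonnegative, and $\sin(\sigma+\theta)$ and $\sin(b\sigma-\theta)$ are positive. Hence the left side minus the right side increases strictly from $-\infty$ to $\infty$ as $s$ runs over $(0,\infty)$. It follows that $s$ is unique and continuous in $\theta$. At $\theta=\pi/k$ we get $s=1$ and $\varrho_k=1$. As $\theta\to0$, we have $\theta=O(\sigma^2)$ by~\eqref{eqsigma}, so~\eqref{eqs} divided by $\sigma$ tends to $bs+s^b=bs^{-1}+s^{-b}$. Thus $s\to1$, $D/\sigma\to k$ and $\varrho_k(\theta)\to(k-2)/k$.

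For $0<\theta<\pi/k$, define the positive numbers
$$\tau_1=s^{b-1}\frac{\sin(\sigma+\theta)}{\sin(b\sigma+\theta)},\qquad \tau_2=s^{1-b}\frac{\sin(\sigma-\theta)}{\sin(b\sigma-\theta)}.$$
By~\eqref{eqsigma},
$$\tau_1\tau_2=\frac{\sin^2\sigma-\sin^2\theta}{\sin^2b\sigma-\sin^2\theta}=\frac1{b^2}.$$
Comparing real and imaginary parts, we find
\begin{align*}
e^{-\ii\theta}(y^{-1}-\tau_1y^{-b})&=\frac{s^{-1}\sin((k-2)\sigma)}{\sin(b\sigma+\theta)},&1+\tau_1&=\frac{s^{-1}D}{\sin(b\sigma+\theta)},\\
e^{-\ii\theta}(y-\tau_2y^{b})&=\frac{s\sin((k-2)\sigma)}{\sin(b\sigma-\theta)},&1+\tau_2&=\frac{sD}{\sin(b\sigma-\theta)}.
\end{align*}
This proves~\eqref{eqcycle}. In particular, $x_0$ is a convex combination of $y$ and $-y^b$, and also of $y^{-1}$ and $-y^{-b}$. One of these pairs lies in the closed unit disc, so $|x_0|\leq1$.
\end{proof}

\begin{remark}\label{remthree}
Let $k=3$ and $0<\theta<\pi/3$, and put $c=\cos\sigma$ and $m=(\sin\sigma)/\sqrt3$. Equation~\eqref{eqsigma} becomes $\sin\theta=2m\sin\sigma$. Using $c^2+3m^2=1$, one checks that
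$$s=\frac{c+m}{\cos\theta+2mc}=\frac{\cos\theta-2mc}{c-m}$$
makes both sides of~\eqref{eqs} equal to $(\cos\theta+2c^2)\sin\sigma$. Therefore $1/\varrho_3(\theta)=\cos\theta+2-\sqrt3\sin\theta$, which is the formula stated in Section~\ref{sec1}.
\end{remark}

\section{The invariant cone}\label{sec3}

Invariant sets for ratios of partition functions are a standard source of zero-free regions; see~\cite{PR,BBP,BCSV}. Here we divide each complex ratio by the corresponding ratio at a real point $t>\lambda(\h)$. This removes all dependence on the degrees, and the invariant sets become translated cones. By a {\it cone} we mean a nonempty subset of $\C$ closed under nonnegative linear combinations.

\begin{lemma}\label{lemcriterion}
Let $C$ be a cone, let $x_0\in\C$, and put $Y=x_0+C$. Suppose that $0\notin Y$ and
\begin{equation}\label{eqinv}
x_0+\frac1{z_1\cdots z_b}\in C\qquad\text{for all }z_1,\ldots,z_b\in Y.
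\end{equation}
Then $M(\h,tx_0)\neq0$ for every $k$-graph $\h$ and every $t>\lambda(\h)$.
\end{lemma}

\begin{proof}
For $\G=\h-W$, put $m(\G)=M(\G,tx_0)/\mu(\G,t)$. The denominator is positive by Lemma~\ref{lempos}. We show by induction on $|V(\G)|$ that $m(\G)\neq0$ and that $m(\G)/m(\G-v)\in Y$ for all $v\in V(\G)$. The empty $k$-graph has $m=1$.

Let $v\in V(\G)$, and put
$$z=\frac{m(\G)}{m(\G-v)},\qquad r=\frac{\mu(\G,t)}{\mu(\G-v,t)}>0,\qquad c_e=\frac{\mu(\G-e,t)}{\mu(\G-v,t)}>0\quad(e\ni v).$$
The two recurrences~\eqref{eqrec} read
$$t=r+\sum_{e\ni v}c_e,\qquad rz=tx_0+\sum_{e\ni v}c_e\frac{m(\G-e)}{m(\G-v)}.$$
Eliminating $t$, we obtain
$$z-x_0=\sum_{e\ni v}\frac{c_e}{r}\left(x_0+\frac{m(\G-e)}{m(\G-v)}\right).$$
Deleting the vertices of $e\setminus\{v\}$ one at a time expresses $m(\G-v)/m(\G-e)$ as a product of $b$ ratios, all in $Y$ by induction. So $z-x_0\in C$ by~\eqref{eqinv}. Hence $z\in Y$ and $m(\G)\neq0$.
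\end{proof}

The main result of this section provides such a cone at each point of the boundary curve.

\begin{theorem}\label{thmcone}
Let $0<\theta<\pi/k$ and $x_0=\varrho_k(\theta)e^{\ii\theta}$. There is a cone $C$ satisfying the hypotheses of Lemma~\ref{lemcriterion}.
\end{theorem}

\begin{proof}
Take $y=se^{\ii\sigma}$ from Lemma~\ref{lemcurve}, and put
$$\varphi_2=\arg(y+y^b)\in(\sigma,b\sigma),\qquad \varphi_1=\varphi_2-k\sigma\in(-b\sigma,-\sigma).$$
Then $\varphi_1$ is the argument of $y^{-1}+y^{-b}=y^{-k}(y+y^b)$, and $\varphi_1<\theta<\varphi_2<\varphi_1+\pi$. Consider the real-linear functions
$$g_1(re^{\ii\psi})=r\sin(\psi-\varphi_1),\qquad g_2(re^{\ii\psi})=r\sin(\varphi_2-\psi).$$
Let $C=\{g_1\geq0,\ g_2\geq0\}$, $h_i=g_i(x_0)>0$ and $P_i=\{g_i\geq h_i\}$. Thus $Y=x_0+C=P_1\cap P_2$, and $0\notin Y$. By~\eqref{eqcycle}, the boundary line of $P_1$ contains $y^{-1}$ and $-y^{-b}$, and that of $P_2$ contains $y$ and $-y^b$.

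A point $z\neq0$ belongs to $P_i$ if and only if $\arg z\in I_i$ and $\log|z|\geq\ell_i(\arg z)$, where
\begin{align*}
I_1&=(\varphi_1,\varphi_1+\pi),&\ell_1(\psi)&=\log h_1-\log\sin(\psi-\varphi_1),\\
I_2&=(\varphi_2-\pi,\varphi_2),&\ell_2(\psi)&=\log h_2-\log\sin(\varphi_2-\psi).
\end{align*}
Both intervals lie in $(-\pi,\pi)$, and both functions are convex. On $I_1\cap I_2=(\varphi_1,\varphi_2)$, the difference $\ell_2-\ell_1$ is strictly increasing and vanishes at $\theta$. We claim that
\begin{equation}\label{eqclaim}
z_0\in P_1\cup P_2,\quad z_1,\ldots,z_b\in Y,\quad \Big|\sum_{j=0}^b\arg z_j\Big|\geq\pi\quad\Longrightarrow\quad|z_0z_1\cdots z_b|\geq1.
\end{equation}
Write $\psi_j=\arg z_j$ and $S=\psi_0+\cdots+\psi_b$.

\smallskip
{\it Case 1: $z_0\in P_1$ and $S=\pi$, or $z_0\in P_2$ and $S=-\pi$.}
The boundary points $-y^{-b}$ and $y$ give $\ell_1(\pi-b\sigma)=-b\log s$ and $\ell_2(\sigma)=\log s$. The slopes at these points agree, since
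$$\ell_1'(\pi-b\sigma)=\cot(b\sigma+\varphi_1)=\cot(\varphi_2-\sigma)=\ell_2'(\sigma).$$
Bounding the convex functions from below by these tangent lines, we obtain
\begin{equation}\label{eqtan1}
\ell_1(\psi_0)+\sum_{j=1}^b\ell_2(\psi_j)\geq0\qquad\text{if }\psi_0\in I_1,\ \psi_1,\ldots,\psi_b\in I_2,\ S=\pi.
\end{equation}
Likewise $\ell_2(b\sigma-\pi)=b\log s$ and $\ell_1(-\sigma)=-\log s$, and both slopes equal $\cot(\sigma+\varphi_1)$. Hence
\begin{equation}\label{eqtan2}
\ell_2(\psi_0)+\sum_{j=1}^b\ell_1(\psi_j)\geq0\qquad\text{if }\psi_0\in I_2,\ \psi_1,\ldots,\psi_b\in I_1,\ S=-\pi.
\end{equation}
These two inequalities settle this case.

\smallskip
{\it Case 2: $z_0\in P_2$ and $S=\pi$, or $z_0\in P_1$ and $S=-\pi$.}
In the first situation all the $z_j$ lie in $P_2$. By convexity, $\pi/k\in I_2$ and $\log|z_0\cdots z_b|\geq k\ell_2(\pi/k)$. Since $\theta<\pi/k<\varphi_2$, we have $\ell_2(\pi/k)>\ell_1(\pi/k)$. Therefore
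$$k\ell_2(\pi/k)\geq\ell_1(\pi/k)+b\ell_2(\pi/k)\geq0$$
by~\eqref{eqtan1}. In the second situation, $\varphi_1<-\pi/k<\theta$, and~\eqref{eqtan2} gives in the same way
$$\log|z_0\cdots z_b|\geq k\ell_1(-\pi/k)\geq\ell_2(-\pi/k)+b\ell_1(-\pi/k)\geq0.$$

\smallskip
{\it Case 3: $|S|>\pi$.}
Suppose that $|z_0\cdots z_b|<1$. For $0\leq\kappa\leq1$, put $z_j(\kappa)=x_0^{1-\kappa}z_j^{\kappa}$, with principal branches. As $\ell_i$ is convex and $x_0\in Y$, the point $z_j(\kappa)$ lies in each $P_i$ that contains $z_j$. The sum of the arguments moves continuously from $k\theta\in(0,\pi)$ to $S$, so it equals $\pm\pi$ for some $\kappa>0$. At this value the product has modulus less than $1$, because $|x_0|\leq1$. This contradicts Case~1 or Case~2, and~\eqref{eqclaim} is proved.

\smallskip
Now let $z_1,\ldots,z_b\in Y$ and $w=-1/(z_1\cdots z_b)$. Suppose that $g_i(w)>h_i$ for some $i$. Then $z_0=h_iw/g_i(w)$ lies in $P_i$, and $z_0z_1\cdots z_b\in(-1,0)$. The sum of the arguments is then an odd multiple of $\pi$, contrary to~\eqref{eqclaim}. Thus $g_i(x_0-w)\geq0$ for $i=1,2$, which is~\eqref{eqinv}.
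\end{proof}

\section{The distribution of the zeros}\label{sec4}

\subsection{The region containing the zeros}

\begin{proof}[Proof of Theorem~\ref{thmmain}(1)]
Suppose that $\zeta\notin\lambda(\h)\Theta_k$ is a zero of $\mu(\h,x)$. By symmetry we may assume that $\zeta=\eta|\zeta|e^{\ii\theta}$ with $0\leq\theta\leq\pi/k$. Then $t=|\zeta|/\varrho_k(\theta)>\lambda(\h)$, and
$$M\big(\h,t\varrho_k(\theta)e^{\ii\theta}\big)=0.$$
We have $\theta\neq\pi/k$, since $\varrho_k(\pi/k)=1$ and $|\zeta|\leq\lambda(\h)$. We have $\theta\neq0$, since $M(\h,z)>0$ for $z>0$. The remaining values of $\theta$ are excluded by Theorem~\ref{thmcone} and Lemma~\ref{lemcriterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corpolygon}]
The vertices of the polygon are zeros. Suppose that some zero lies outside it. After a rotation by a power of $\omega$, this zero has the form $\eta tx_0$, where $t>\lambda(\h)$ and $\re x_0=\cos(\pi/k)$. Take $C=\{\re z\geq0\}$, so that $Y=\{\re z\geq\cos(\pi/k)\}$. By Lemma~\ref{lemcriterion}, condition~\eqref{eqinv} must fail.

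As at the end of the proof of Theorem~\ref{thmcone}, there are then $z_0,\ldots,z_b\in Y$ whose product lies in $(-1,0)$. Their mean argument $\psi$ satisfies $\pi/k\leq|\psi|<\pi/2$. The concavity of $\log\cos$ gives $|z_0\cdots z_b|\geq(\cos(\pi/k)/\cos\psi)^k\geq1$, a contradiction.
\end{proof}

\subsection{The sharpness of the region}
The extremal examples are $k$-trees whose branching numbers alternate between two large values. We first study the limiting recurrence. Fix $0<\theta<\pi/k$, take $x_0,y,\tau_1,\tau_2$ from Lemma~\ref{lemcurve}, and put
$$a_i=\frac1{1+\tau_i},\qquad w_1=\tau_1a_1a_2^b,\qquad w_2=\tau_2a_2a_1^b,\qquad F_{i,z}(\xi)=z+w_i\xi^{-b}.$$
Note that
\begin{equation}\label{eqreal}
1-w_1a_2^{-b}=a_1,\qquad 1-w_2a_1^{-b}=a_2.
\end{equation}
For each of the two alternating sequences $i_1,i_2,\ldots$ in $\{1,2\}$, define rational functions by $R_0(z)=z$ and $R_j(z)=F_{i_j,z}(R_{j-1}(z))$. Let $\R$ be the set of all these functions. The use of a neutral fixed point and Montel's theorem to produce zeros, as in the next lemma, follows Peters and Regts~\cite{PR}.

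\begin{lemma}\label{lemactive}
Every neighborhood of $x_0$ contains a zero of some member of $\R$.
\end{lemma}

\begin{proof}
Let $G_z=F_{2,z}\circ F_{1,z}$ and $p=a_2y$. By~\eqref{eqcycle}, we have $F_{1,x_0}(p)=a_1/y$ and $F_{2,x_0}(a_1/y)=p$. The derivatives at these points are
$$F_{1,x_0}'(p)=-b\tau_1\frac{a_1}{a_2}y^{-k},\qquad F_{2,x_0}'(a_1/y)=-b\tau_2\frac{a_2}{a_1}y^{k}.$$
So $G_{x_0}(p)=p$ and $G_{x_0}'(p)=b^2\tau_1\tau_2=1$. Since $y^k$ is not real, we also have
$$\gamma:=\frac{\partial G_z(p)}{\partial z}\Big|_{z=x_0}=1-b\tau_2\frac{a_2}{a_1}y^k\neq0.$$

The critical values of $F_{i,x_0}$ are $\infty$ and $x_0$. Hence those of $G_{x_0}$ are among $\infty$, $x_0$ and $F_{2,x_0}(x_0)=G_{x_0}(\infty)$. By Lemma~\ref{lemFatou}, one of the two sequences of iterates
$$c_n(z)=G_z^{n}(z),\qquad c_n(z)=G_z^{n}(F_{2,z}(z))\qquad(n\geq1)$$
satisfies $c_n(x_0)\to p$. Fix such a sequence, and note that $c_n\in\R$.

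Suppose that no member of $\R$ vanishes on a disc $U$ centered at $x_0$. By induction, all members of $\R$ are holomorphic on $U$. Moreover $c_n(z)-z=w_2R(z)^{-b}\neq0$ on $U$ for some $R\in\R$. Thus the functions $c_n(z)/z$ omit $0$ and $1$, and they form a normal family. As $c_n(x_0)$ is bounded, so is $c_n'(x_0)$. Differentiating $c_{n+1}(z)=G_z(c_n(z))$ at $x_0$ now gives
$$c_{n+1}'(x_0)=(1+o(1))c_n'(x_0)+\gamma+o(1).$$
Hence $c_{n+1}'(x_0)-c_n'(x_0)\to\gamma\neq0$, which is impossible for a bounded sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(2)]
Let $z_*$ be a zero of some $R_n\in\R$, formed with the sequence $i_1,\ldots,i_n$, and let $0<\kappa\leq1$. We show that $\kappa\eta z_*$ is a limit of numbers $\zeta/\lambda(\T)$. By Lemma~\ref{lemactive}, the same then holds for $\kappa\eta\varrho_k(\theta)e^{\ii\theta}$. This suffices, by symmetry and the continuity of $\varrho_k$.

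Let $N$ be a large integer, and put $\nu=N^{1/k}$ and $d_i=\lfloor Nw_i\rfloor$. Let $\T_0$ be a single vertex $v_0$. To form $\T_j$, take $d_{i_j}$ edges that share only a root $v_j$, and identify each of their other vertices with the root of a new copy of $\T_{j-1}$. By~\eqref{eqrec}, the ratios
$$Q_j(z)=\frac{M(\T_j,z)}{M(\T_j-v_j,z)},\qquad q_j(t)=\frac{\mu(\T_j,t)}{\mu(\T_j-v_j,t)}$$
satisfy $Q_0=z$, $q_0=t$ and
$$Q_j=z+d_{i_j}Q_{j-1}^{-b},\qquad q_j=t-d_{i_j}q_{j-1}^{-b}.$$
As $N\to\infty$, the function $Q_n(\nu z)/\nu$ converges to $R_n(z)$ locally uniformly off a finite set. The argument principle on small circles around $z_*$ gives zeros $z_N\to z_*$ of $Q_n(\nu z)$. Thus $\zeta_N=\eta\nu z_N$ is a zero of $\mu(\T_n,x)$.

Put $a=\min\{a_1,a_2\}$. If $t\geq\nu$, then $d_i\leq w_it^k$, and induction using~\eqref{eqreal} gives $q_j(t)\geq a_{i_j}t$ for $j\geq1$. Consequently,
\begin{equation}\label{eqq}
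q_n(t)\geq at\quad\text{and}\quad\mu(\T_n,t)>0\qquad(t\geq\nu).
\end{equation}

Let $K=\lceil N/\kappa^k\rceil$, and take $K$ edges that share only a vertex $v$. In each of two of these edges, identify one vertex other than $v$ with the root of a copy of $\T_n$. Call the resulting $k$-tree $\T$. The $k$-graphs $\T-v$ and $\T-e$, for $e\ni v$, all have a component isomorphic to $\T_n$. So $\mu(\T,\zeta_N)=0$ by~\eqref{eqrec}. If $t^k>K+2/a$, then $t\geq\nu$, and~\eqref{eqq} gives $\mu(\T-v,t)>0$ and
$$\frac{\mu(\T,t)}{\mu(\T-v,t)}=t-\frac{K-2}{t^{b}}-\frac{2}{t^{b-1}q_n(t)}\geq\frac{t^k-K-2/a}{t^b}>0.$$
By Theorem~\ref{thmWWF}, it follows that $K\leq\lambda(\T)^k\leq K+2/a$. Hence $\zeta_N/\lambda(\T)\to\kappa\eta z_*$, as required.
\end{proof}

\subsection{Hypergraphs of bounded degree}
Fix $\Delta\geq2$ and put $d=\Delta-1$. Let $\Z$ be the closure of the set of zeros of the matching polynomials of $k$-trees of maximum degree at most $\Delta$, and let $\Omega$ be the unbounded component of $\C\setminus\Z$. The next proof uses a covering by contractions, an idea applied to the independence polynomial by Bez\'akov\'a, Galanis, Goldberg and \v Stefankovi\v c~\cite{BGGS}.

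\begin{lemma}\label{lemhypo}
Let $w$ be a root of unity such that $\alpha=w^{-k}$ is not real. Then some neighborhood of the point $z_0=\Lambda_{k,\Delta}(bw+w^{-b})/k$ is disjoint from $\Omega$.
\end{lemma}

\begin{proof}
Put
$$F_z(\xi_1,\ldots,\xi_b)=z-\frac{d}{\xi_1\cdots\xi_b},\qquad f_z(\xi)=F_z(\xi,\ldots,\xi).$$
Let $\mathcal F$ be the smallest family of rational functions of $z$ that contains $z$ and is closed under $F_z$. By~\eqref{eqrec}, each member has the form $\mu(\T,z)/\mu(\T-v,z)$, where $\T$ is a $k$-tree of maximum degree at most $\Delta$ and $v$ has degree at most $d$. Let $S(z)$ be the set of finite values $R(z)$ with $R\in\mathcal F$.

On $\Omega$, the members of $\mathcal F$ have no zeros or poles, and $R(z)/z$ omits $1$ unless $R$ is the identity. So $\mathcal F$ is normal on $\Omega$. Induction shows that $|R(z)|\geq|z|/2$ for all $R\in\mathcal F$ when $|z|^k\geq2^kd$. No limit function is therefore identically zero, and Hurwitz's theorem gives
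\begin{equation}\label{eqaway}
0\notin\overline{S(z)}\qquad\text{for all }z\in\Omega.
\end{equation}
We show in three steps that $0\in\overline{S(z)}$ for all $z$ near $z_0$.

\smallskip
{\it Step 1.} Let $p=(bd)^{1/k}w$. Then $f_{z_0}(p)=p$ and $f_{z_0}'(p)=\alpha$. The critical points of $f_{z_0}$ are $0$ and $\infty$, and $0\mapsto\infty\mapsto z_0$. By Lemma~\ref{lemFatou}, there are points $p_n\in S(z_0)\setminus\{p\}$ converging to $p$. Put $\varepsilon_n=|p_n-p|$, and pass to a subsequence such that $(p_n-p)/\varepsilon_n\to u_0$.

Let $L$ be the set of $u\in\C$ with $\dist(p+\varepsilon_nu,S(z_0))=o(\varepsilon_n)$. This set is closed and contains $u_0$. Linearizing $F_{z_0}$ at $(p,\ldots,p)$ shows that
$$u_1,\ldots,u_b\in L\quad\Longrightarrow\quad\alpha(u_1+\cdots+u_b)/b\in L.$$
In particular $\alpha L\subseteq L$, and so $\alpha L=L$, because $\alpha$ is a root of unity. Thus $L$ is closed under averages of $b$ points, and hence is convex. It contains the regular polygon with vertices $\alpha^ju_0$, of which there are at least three. Since $|u_0|=1$, it contains the disc $|v|\leq1/2$.

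\smallskip
{\it Step 2.} Let $B=\{|u|<1/4\}$ and $\Phi_v(u)=\alpha(u+(b-1)v)/b$. The open discs $\Phi_v(\frac12B)$ with $|v|\leq1/2$ cover $\overline B$. Choose a finite set $V\ni0$ of such $v$ for which they still cover $\overline B$. For $v\in V$, Step~1 gives $R_{v,n}\in\mathcal F$ with $(R_{v,n}(z_0)-p)/\varepsilon_n\to v$. Define
$$\Psi_v(u)=\frac{F_z\big(p+\varepsilon_nu,R_{v,n}(z),\ldots,R_{v,n}(z)\big)-p}{\varepsilon_n},\qquad \widetilde S=\frac{S(z)-p}{\varepsilon_n}.$$
For $z=z_0$, we have $\Psi_v\to\Phi_v$ uniformly on $|u|\leq2$ as $n\to\infty$, and $|\Phi_v'|=1/b\leq1/2$. By Cauchy's estimate and Rouch\'e's theorem, we may fix a large $n$ and then a neighborhood $U$ of $z_0$ such that, for all $z\in U$,
$$\widetilde S\cap B\neq\emptyset,\qquad B\subseteq\bigcup_{v\in V}\Psi_v(B),\qquad |\Psi_v'(u)|\leq\tfrac34\quad(|u|\leq1,\ v\in V).$$

Let $z\in U$ and $\delta=\sup_{u\in B}\dist(u,\widetilde S)\leq1/2$. The distance from a point of $B$ to $\widetilde S$ is unchanged if $\widetilde S$ is replaced by $\widetilde S\cap\{|u|\leq1\}$, and each $\Psi_v$ maps the latter set into $\widetilde S$. Every point of $B$ is $\Psi_v(u)$ for some $v\in V$ and $u\in B$, so $\delta\leq\frac34\delta$. Thus $\delta=0$. In other words, $\overline{S(z)}$ contains the fixed disc $B_p=p+\varepsilon_nB$ for all $z\in U$.

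\smallskip
{\it Step 3.} The iterates of $f_{z_0}$ are not normal on $B_p$, so they omit at most two values of the Riemann sphere there. Since $z_0\neq0$, the point $0$ and its $b$ preimages are at least three distinct values. Hence some iterate $f_{z_0}^m$ has a zero in $B_p$. After shrinking $U$, the same is true of $f_z^m$ for all $z\in U$. As $f_z^m$ maps $S(z)$ into $S(z)\cup\{\infty\}$, Step~2 gives $0\in\overline{S(z)}$. By~\eqref{eqaway}, we conclude that $U\cap\Omega=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdegree}]
Theorem~\ref{thmWWF}, applied to the components, gives $\lambda(\h)<\Lambda_{k,\Delta}$ whenever $\h$ has maximum degree at most $\Delta$. Since $\Theta_k$ is closed and star-shaped, the inclusion in~(1) follows from Theorem~\ref{thmmain}(1). In particular, $\Omega$ contains the complement of $\Lambda_{k,\Delta}\Theta_k$.

The points $z_0$ in Lemma~\ref{lemhypo} are dense in $\Gamma_{k,\Delta}$ and $\Omega$ is open, so $\Omega\cap\Gamma_{k,\Delta}=\emptyset$. The $2k$ points in~(1) are the points of $\Gamma_{k,\Delta}$ with $w^k=\pm1$, and they lie on the boundary of $\Lambda_{k,\Delta}\Theta_k$. They therefore belong to $\overline\Omega\setminus\Omega\subseteq\Z\subseteq\Z_{k,\Delta}$.

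If~(2) failed, then $\Omega$ would contain the exterior of the Jordan curve $\Gamma_{k,\Delta}$. Every point of this curve would then lie in $\overline\Omega$, contrary to Lemma~\ref{lemhypo}.
\end{proof}

\subsection{The independence polynomial}

\begin{lemma}\label{lemlimit}
For $0<\phi<\pi$, we have $\varrho_k(\phi/k)^{-k}\to E(\phi)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Take $\theta=\phi/k$ in Definition~\ref{defregion}, and write $\sigma=c_k/k$ and $s=e^{-\xi/k}$. Equation~\eqref{eqsigma} gives $c_k^2-\sin^2c_k=\phi^2+o(1)$, so $c_k\to c$. Subtract $\sin c_k$ from each side of~\eqref{eqs} and multiply by $k$. Locally uniformly in $\xi$, the left and right sides then converge to
\begin{align*}
A_1(\xi)&=-\xi\sin c-(c-\phi)\cos c+(c+\phi)e^{-\xi},\\
A_2(\xi)&=\xi\sin c-(c+\phi)\cos c+(c-\phi)e^{\xi},
\end{align*}
respectively. Since $\phi=\sin c\sinh a$ and $c=\sin c\cosh a$, we have
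\begin{align*}
\tfrac12(A_2-A_1)&=\big(\xi-\phi\cot c-\sinh(a-\xi)\big)\sin c,\\
\tfrac12(A_2+A_1)&=-c\cos c+\sin c\cosh(a-\xi).
\end{align*}
The first expression is strictly increasing and vanishes at $\xi=a-u$. Hence the solution $\xi$ of~\eqref{eqs} tends to $a-u$, and
$$k(D-\sin c_k)\to-c\cos c+\sin c\cosh u.$$
Also $k\big(\sin((k-2)\sigma)-\sin c_k\big)\to-2c\cos c$. Therefore
$$-k\log\varrho_k(\phi/k)\to c\cot c+\cosh u.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmind}]
Let $X$ be the closure in the statement. If $k$ exceeds the maximum degree of a graph $G$, then $G=L(\h)$ for a $k$-graph $\h$: assign to each vertex of $G$ the set of its incident edges, enlarged to size $k$ by new elements. By~\eqref{eqline}, we have $\beta(G)=\lambda(\h)^{-k}$. By Theorem~\ref{thmmain}(1), every zero $\beta(G)re^{\ii\phi}$ of $I(G,z)$ with $|\phi|\leq\pi$ satisfies $r\geq\varrho_k(|\phi|/k)^{-k}$. Here $\phi\neq0$ and $r\geq1$. Letting $k\to\infty$, we get $r\geq E(|\phi|)$.

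Conversely, Theorem~\ref{thmmain}(2) and~\eqref{eqline} show that $re^{\ii\phi}\in X$ whenever $r\geq\varrho_k(|\phi|/k)^{-k}$ for some $k\geq3$. By Lemma~\ref{lemlimit}, this covers all points with $0<|\phi|<\pi$ and $r>E(|\phi|)$.

It remains to see that $E$ is continuous on $[0,\pi]$. This is clear on $(0,\pi)$. As $\phi\to0$, we have $c\to0$ and $\cosh a=c/\sin c\to1$, so $a\to0$, $u\to0$ and $E(\phi)\to e^2$. For $0<\phi<\pi$, the two preceding paragraphs and the bound $\varrho_k\leq1$ give $1\leq E(\phi)\leq\varrho_3(\phi/3)^{-3}$. Hence $E(\phi)\to1$ as $\phi\to\pi$. This identifies $X$, and we may take $U=\C\setminus X$.
\end{proof}

\section{Concluding Remarks}\label{sec5}

Theorem~\ref{thmmain} also describes the spectra of hypertrees. For $k\geq3$, Clark and Cooper~\cite{CC} showed that the nonzero eigenvalues of the adjacency tensor of a $k$-tree $\T$ are exactly the nonzero zeros of the matching polynomials of its subtrees. The spectral radius of $\T$ equals $\lambda(\T)$ by~\cite[Lemma~4.1]{WWF}, and $\lambda(\T')\leq\lambda(\T)$ for every subtree $\T'$ by Lemma~\ref{lempos}. Hence $\Theta_k$ is the closure of the set of eigenvalues of $k$-trees, each divided by the corresponding spectral radius.

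The $k$-trees in the proof of Theorem~\ref{thmmain}(2) have unbounded degree, and we do not determine $\Z_{k,\Delta}$ for fixed $\Delta$. Theorem~\ref{thmdegree} gives the exact distance to which this set extends in $2k$ directions, and it rules out the hypocycloid as its boundary. In the other directions, the inclusion $\Z_{k,\Delta}\subseteq\Lambda_{k,\Delta}\Theta_k$ need not be sharp. In particular, we do not claim that it supersedes the regions of~\cite{BCSV} when $\Delta=2$. That case is the problem of finding the maximal zero-free region of the independence polynomial for bounded degree, left open in~\cite{BBP,BCSV}.

Chudnovsky and Seymour~\cite{CS} extended the real-rootedness theorem of Heilmann and Lieb from line graphs to all graphs with no induced $K_{1,3}$. The line graph of a $k$-graph has no induced $K_{1,k+1}$. It is therefore natural to ask whether, for every graph $G$ with no induced $K_{1,k+1}$, the zeros of $I(G,-x^{-k})$ lie in $\beta(G)^{-1/k}\Theta_k$.

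\end{document}
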